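\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Two-soliton solutions of KdV-type equations of any order
and termination of the simplified Hirota method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-soliton solutions $u=c(\ln f)_{xx}$ are classified for polynomial
evolution equations of any order $n$ with the scaling symmetry of the
Korteweg-de Vries (KdV) equation. No bilinear form is assumed and the degree of
$f$ is not restricted. Up to a power, $f$ is either the Kaup-Kupershmidt
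polynomial or has Hirota's four-term form, with a phase factor given by a
symmetric divisor of $(1+k)^n-1-k^n$.

Every such divisor occurs. There are about $2^{n/6}$ families at order $n$,
and the first new one has order eleven.

As a consequence, the quadratic terms of the equation determine both the
constant $c$ and the order at which the simplified Hirota method must stop.
For these equations the method therefore decides whether an $N$-soliton
solution exists, for every $N\ge2$.
\end{abstract}

\section{Introduction}

Hirota's method \cite{hirota} builds the solitons of a nonlinear partial
differential equation (PDE) from a finite sum $f$ of exponentials. The
simplified version of Hereman and Nuseir \cite{HN}, surveyed and implemented by
Hereman and G\"okta\c{s} \cite{HG}, needs no bilinear form. A logarithmic
derivative transformation makes the PDE homogeneous of degree in $f$, and $f$
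is computed order by order until the series stops.

Two things are unknown when such a computation starts. One is the constant in
the transformation, which is taken from one of the Laurent series of the PDE.
The other is the order at which the series should stop. The two-soliton $f$ has
four terms for the KdV and Sawada-Kotera (SK) equations, but nine terms for the
Kaup-Kupershmidt (KK) equation. The code in \cite{HG} gives up at a preset
order, eight by default. A failure therefore does not prove that there are no
solitons.

The closest earlier work is by Il'in, Noshchenko, and Perezhogin \cite{INP},
who study the same equations as we do. They assume that $f$ has four terms,
which excludes the KK case. By direct computation they obtain four families of
phase factors, tabulated up to order 21. We will see that their list, with KK
added, is complete up to order nine and incomplete from order eleven on. The
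seventh-order equation treated in \cite{HG} is one of their examples. Its
bilinear form is also studied by Hiraoka and Kodama \cite{HK}.

Other classifications start from different hypotheses. Hietarinta
\cite{hietarinta} searched for bilinear equations with three solitons, and Shi
\cite{shi} recently proved that three solitons imply $N$ solitons when the
bilinear symbol is irreducible. For bilinear equations of KdV type two solitons
exist automatically. Sanders and Wang \cite{SW} classified the homogeneous
evolution equations with a higher symmetry, using divisibility properties of
$(1+k)^n-1-k^n$ \cite{beukers}. Eremenko \cite{eremenko} bounds the degree of
a traveling wave when there are finitely many Laurent series. That condition
fails here, because the Laurent series contain free constants.

In this paper we find all two-soliton solutions that the method can produce for
equations with the KdV scaling, integrable or not. The main idea is to let a
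narrow soliton pass through a wide one. The wide soliton is only translated,
and at third order in the ratio of the widths this forces it to solve the
stationary KdV equation. The argument fails for exactly one phase factor, the
one shared by the SK and KK equations.

The paper is organized as follows. Section~\ref{sec:hom} describes the scheme
and states the results. We compute the phase factor in Section~\ref{sec:solve}
and the solitary wave in Section~\ref{sec:wave}. Section~\ref{sec:mult} removes
multiple zeros of $f$ and completes the classification. In
Section~\ref{sec:two} we construct an equation for each phase factor.
Section~\ref{sec:low} lists the equations of order at most nine, and
Section~\ref{sec:soft} gives the stopping rule. Conclusions follow in
Section~\ref{sec:concl}. Two derivations are in the Appendix.

\section{Homogenization of KdV-type Equations}\label{sec:hom}

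\subsection{The perturbation scheme}

Consider
\begin{equation}\label{pde}
u_t+K[u]=0,\qquad K=u_{nx}+\gamma\,u\,u_{(n-2)x}+\cdots,\qquad n\ge3 .
\end{equation}
Here $K$ is a polynomial in $u,u_x,\dots$ with complex coefficients. Each of
its monomials has weight $n+2$, where $u_{jx}$ has weight $j+2$. For a constant
$c\ne0$, substitute
\begin{equation}\label{tf}
u=c\,(\ln f)_{xx}
\end{equation}
and multiply by $f^{n+2}$. This gives an equation $H(f)=0$ that is homogeneous
of degree in $f$. The simplified Hirota method seeks
\begin{equation}\label{series}
f=1+f^{(1)}+f^{(2)}+\cdots,\qquad f^{(1)}=\sum_{i=1}^N z_i,\qquad
z_i=\e^{k_ix-k_i^nt+\delta_i},
\end{equation}
where $f^{(j)}$ has degree $j$ in the $z_i$. The coefficient of
$z^{\ba}=z_1^{a_1}\cdots z_N^{a_N}$ in $\ln f$ is obtained from those of lower
degree after division by $(\ba\cdot\bk)^2\,\Gamma_{\ba}$, where
\[
\Gamma_{\ba}=(\ba\cdot\bk)^n-\textstyle\sum_i a_ik_i^n .
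\]
So the coefficients of $f$ are rational in $\bk$, and by scaling they depend
only on the ratios of the $k_i$. We will often use the following uniqueness
property.

\medskip\noindent
(U) \emph{Let $\bk$ be such that $(\ba\cdot\bk)\Gamma_{\ba}\ne0$ for all
$\ba\ge0$ with $|\ba|\ge2$. Then the coefficients of $f$ are finite at $\bk$,
and every power series solution with constant term one is $f$ with the $z_i$
multiplied by constants.}
\medskip

The scheme \emph{terminates} if $f$ is a polynomial in the $z_i$, identically
in $\bk$. Then (\ref{tf}) is the \emph{$N$-soliton solution}. Termination for
$N$ implies termination for smaller $N$, by setting some $z_i$ to zero.

\subsection{Main results}

For odd $n$ write $n-3=6l+2h$ with $h\in\{0,1,2\}$, and put
$\Omega=1-k+k^2$. The Cauchy-Mirimanoff factorization (see \cite{helou} and the
Appendix) reads
\begin{equation}\label{CM}
R(k)=\frac{1-k^n-(1-k)^n}{nk(1-k)}=\Omega^h\prod_{i=1}^l S_i,\qquad
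S_i=\Omega^3+\tau_i\,k^2(1-k)^2,
\end{equation}
with distinct $\tau_i>0$. The roots of $\Omega$, and those of each $S_i$, form
one orbit of the group generated by $k\mapsto1/k$ and $k\mapsto1-k$. Call
\[
Q=\Omega^j\prod_{i\in J}S_i,\qquad 0\le j\le h,\quad J\subseteq\{1,\dots,l\},
\]
an \emph{admissible} polynomial, and let $q=\deg Q$. With $k=k_2/k_1$, define
\begin{equation}\label{fQ}
A_Q(k)=\frac{(1-k)^2Q(k)}{(1+k)^2Q(-k)},\qquad f_Q=1+z_1+z_2+A_Q\,z_1z_2 .
\end{equation}
The choices $Q=1$ and $Q=\Omega$ give the KdV and SK solitons. The list in
\cite{INP} consists of $Q=1,\Omega,\Omega^2$, and $R$. The KK polynomial
\cite{HN,HG} is
\begin{equation}\label{fKK}
\begin{split}
f_{\rm KK}={}&1+z_1+z_2+\tfrac1{16}(z_1^2+z_2^2)
+\frac{2-k^2+2k^4}{2(1+k)^2(1+k+k^2)}\,z_1z_2\\
&+\tfrac1{16}A_\Omega\, z_1z_2(z_1+z_2)+\tfrac1{256}A_\Omega^2\,z_1^2z_2^2 .
\end{split}
\end{equation}

\begin{theorem}\label{main}
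Suppose the scheme terminates for $N=2$ and some $c$. Then $n$ is odd,
$\gamma\ne0$, and up to a shift of the phase constants one of the following
holds:
\begin{itemize}
\item[(a)] $u=\dfrac{n(q+4)}{\gamma}\,(\ln f_Q)_{xx}$ with $Q$ admissible;
\item[(b)] $u=\dfrac{3n}{\gamma}\,(\ln f_{\rm KK})_{xx}$, and $3\nmid n$.
\end{itemize}
For every $N\ge2$ for which the scheme terminates, $f$ is a power of a
polynomial whose degree in each $z_i$ is one in case (a) and two in case (b).
\end{theorem}

\begin{theorem}\label{converse}
For every odd $n\ge3$, each solution in Theorem~\ref{main} solves some equation
(\ref{pde}) of order $n$. Hence there are exactly $(h+1)2^l$ families of type
(a), and one of type (b) when $h\neq0$.
\end{theorem}

\section{Solving the Homogeneous PDE}\label{sec:solve}

Until the end of Section~\ref{sec:mult} we assume that the scheme terminates
for $N=2$. Let $F(z)=1+z+F_2z^2+\dots+F_dz^d$, $F_d\ne0$, be the one-soliton
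polynomial. It does not depend on the wave number.

\subsection{The Newton polytope}

Suppose a Laurent polynomial $g$ in the $z_i$ solves $H(g)=0$ for given wave
numbers. Derivatives multiply each monomial by a constant, and $H$ is
homogeneous. So the terms of $g$ on any face of its Newton polytope again form
a solution. Multiplying a solution by a monomial does not change $u$.

\begin{lemma}\label{edge}
Let $\bv$ be the vector from one end of an edge of the Newton polytope of $g$
to the other, with $\bv\cdot\bk\ne0$. Then $\bv=d\,\ba$ with $\ba\in\Z^N$ and
$\Gamma_{\ba}=0$. The terms on the edge are a monomial times
$F(\lambda z^{\ba})$, with $\lambda\ne0$.
\end{lemma}

\begin{proof}
Up to a monomial, these terms are $1+\lambda\zeta^j+\cdots$ with
$\lambda\ne0$, where $\zeta$ is the primitive monomial in the direction of
$\bv$. Write $\zeta_x=\kappa\zeta$ and $\zeta_t=-\omega\zeta$, so that
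$\kappa\ne0$. The lowest order of (\ref{pde}) gives $(j\kappa)^n=j\omega$. For
$i>j$ we then have
$(i\kappa)^n-i\omega=i\kappa^n(i^{n-1}-j^{n-1})\ne0$. Hence the solution is
determined by $\lambda$, and it equals $F(\lambda\zeta^j)$.
\end{proof}

Apply the lemma to $F$, starting from its highest term. This shows that
\emph{$n$ is odd} and $F_{d-1}\ne0$. For generic $\bk$, $\Gamma_{\ba}=0$ holds
only if $\ba$ is zero or plus or minus a unit vector. So all edges are parallel
to the axes and have length $d$. Therefore, whenever the scheme terminates,
\begin{equation}\label{box}
\text{the Newton polytope of $f$ is the cube }[0,d]^N .
\end{equation}

For $n=3$ and $\gamma=0$ we get $F=\e^z$, which is not a polynomial. For $n=3$
and $\gamma\ne0$ the equation is the KdV equation, and Theorem~\ref{main}
follows from (U) and Hirota's solution \cite{hirota}. \emph{From now on
$n\ge5$.}

For $N=2$ write $f=\sum f_{ab}(k)z_1^az_2^b$. By Lemma~\ref{edge}, the
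coefficient of $z_2^d$ is $F_dF(Az_1)$ for a rational function
$A(k)=f_{1d}/F_d$, the \emph{phase factor}.

\subsection{A narrow soliton on a wide one}

Put $m=\gamma c/n$. Let a prime denote $z\,d/dz$, and let $\int$ be its inverse
on series without constant term. Put $W=\ln F$ and $U=W''$. The following
expansion is derived in the Appendix.

\begin{lemma}\label{wide}
Let $k_1=\eta$ and $k_2=1$. The coefficient of $z_2^b$ in $f$ is
$F(z_1)\,T_b\,\e^{b\phi}$, where $T_b$ and $\phi$ are power series in $\eta$
and $z_1$ of the form
\begin{align*}
\phi&=-m\eta\,W'+\eta^2\,{*U}+\eta^3\big({*U'}+{*\textstyle\int U^2}\big)
+O(\eta^4),\\
T_b&=F_b+\eta^2\,{*U}+\eta^3\,{*U'}+O(\eta^4).
\end{align*}
Each asterisk stands for some constant.
\end{lemma}

In particular, $f\to F(z_1)F(z_2)$ as $k\to\infty$, and by symmetry as
$k\to0$. Taking $b=d$ gives
\begin{equation}\label{shift}
W(Az)-W(z)=d\,\phi+\ln(T_d/F_d).
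\end{equation}

\subsection{The phase factor}

\begin{proposition}\label{phase}
$A=A_Q$ for an admissible $Q$, and $md=q+4$. In particular, $\gamma\ne0$.
\end{proposition}

\begin{proof}
\textbf{Symmetries.} The coefficient of $z_1^d$ in $f$ is
$F_dF(A(1/k)z_2)$. The two expressions for $f_{dd}$ give $A(k)^d=A(1/k)^d$.
Since $A(0)=A(\infty)=1$, we have $A(1/k)=A(k)$.

Next, $f/(F_dz_1^d)$ is a polynomial in $1/z_1$ and $z_2$ that solves the
equation with wave numbers $-k_1$ and $k_2$. Its linear terms are
$\rho/z_1+Az_2$ with $\rho=F_{d-1}/F_d$. By (U),
\[
f_{d-a,b}(k)=F_d\,\rho^aA(k)^b\,f_{ab}(-k).
\]
The cases $(a,b)=(d,0)$, $(d,1)$, and $(1,1)$ give
\begin{equation}\label{refl}
A(k)A(-k)=1,\qquad f_{d-1,1}(k)=F_{d-1}\,A(k)\,f_{11}(-k).
\end{equation}

\textbf{The right half plane.} If $\re k\ge0$, $k\ne0$, and $a,b\ge1$, then
\[
|a+bk|^n\ge(a^2+b^2|k|^2)^{n/2}>a+b|k|^n .
\]
So (U) applies, and all $f_{ab}$ are finite for $\re k\ge0$. By (\ref{refl}),
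$A=P(k)/P(-k)$, where $P=\prod(1-k/r)$ runs over the zeros $r$ of $A$, and all
of these have $\re r>0$. For $k_1=1$ we have
$\Gamma_{11}=nk(1+k)R(-k)$, and $R(1-k)=R(k)$. Hence the inequality also shows
that
\begin{equation}\label{strip}
0<\re r<1\quad\text{for every root $r$ of $R$.}
\end{equation}

\textbf{The zeros of $A$.} At $k=1$, (U) gives $f=F(z_1+z_2)$. Thus $A(1)=0$
and $f_{d-1,1}(1)=dF_d\ne0$.

Let $r\ne1$ be another zero. At $k=r$ the Newton polygon of $f$ has vertices
$(0,0)$, $(d,0)$, $(0,d)$ and does not contain $(d,d)$. Consider the edges
leading from $(d,0)$ to $(0,d)$. At most one has $\bv\cdot\bk=0$. The others
lie in $d\Z^2$ by Lemma~\ref{edge}, and so does the sum of all of them. Hence
every vertex is in $d\Z^2$, and the polygon is a triangle. Lemma~\ref{edge},
applied to the hypotenuse, gives $(r-1)^n=r^n-1$ and $f_{d-1,1}(r)\ne0$. So
$R(r)=0$.

Now view this triangle from the vertex $(d,0)$. It is a polynomial solution in
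$1/z_1$ and $z_2/z_1$, and both linear terms are nonzero. Both exponentials
obey the dispersion law, and their wave numbers have ratio $1-r$. By
(\ref{strip}) and (U), it is a rescaling of $f$ at $k=1-r$. It has no term of
degree $(d,d)$, so $A(1-r)=0$.

\textbf{Multiplicities.} Let $\hat K(k)$ be the coefficient of $z_1z_2$ in
$K[z_1+z_2]$ for $k_1=1$, $k_2=k$. The second step of the scheme gives
\begin{equation}\label{f11}
f_{11}(k)=1-\frac{c\,k\,\hat K(k)}{n(1+k)^3R(-k)} .
\end{equation}
We saw that $f_{d-1,1}$ does not vanish at any zero of $A$. By (\ref{refl}),
the denominator of $f_{11}$ in lowest terms is therefore exactly $P(-k)$. So
$P$ divides $(1-k)^3R$. The order of $A$ at $k=1$ is even because
$A(1/k)=A(k)$. Hence $P=(1-k)^2Q$, where $Q$ divides $R$. The roots of $Q$ are
permuted by $r\mapsto1/r$, with their multiplicities, and by $r\mapsto1-r$. By
(\ref{CM}), $Q$ is admissible.

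\textbf{The degree.} Let $s_j$ be the sum of the $j$th powers of the roots of
$P$. The roots of $\Omega$ contribute $1$ to $s_1$ and $-2$ to $s_3$. The roots
of $S_i=k^6-3k^5+(6+\tau_i)k^4-(7+2\tau_i)k^3+\cdots$ contribute $3$ and
$-6-3\tau_i$. So
\begin{equation}\label{logA}
\ln A(\eta)=-2s_1\eta-\tfrac23s_3\eta^3-\cdots,\qquad
2s_1=q+4,\qquad s_3=2-q-3\sum_{i\in J}\tau_i .
\end{equation}
The terms of order $\eta$ in (\ref{shift}) now give $md=q+4$.
\end{proof}

Since the $\tau_i$ are positive, \emph{$s_3$ vanishes only for $Q=\Omega$}.

\section{The Solitary Wave}\label{sec:wave}

\subsection{The Fuchs indices}

Take $k_1=1$, $\xi=x-t$, and $\bar u=c\,(\ln F(\e^\xi))_{\xi\xi}$. Put
$K_j=\partial K/\partial u_{jx}$ and
\[
\mathcal M=\sum_jK_j[\bar u]\,\partial_\xi^j-\partial_\xi,\qquad
\chi(z,k)=\frac{\sum_af_{a1}(k)z^a}{F(z)},\qquad
\psi_k=\big(\e^{k\xi}\chi(\e^\xi,k)\big)_{\xi\xi}.
\]
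The terms of (\ref{pde}) that are linear in $z_2$ give
$\mathcal M\psi_k=(k^n-k)\psi_k$. Since $\psi_k\sim k^2\e^{k\xi}$ as
$\xi\to-\infty$, the $\psi_k$ with different $k\neq0$ are linearly independent.

Let $\xi_0$ be a zero of $F(\e^\xi)$ of multiplicity $\nu$, and put
$X=\xi-\xi_0$. Then $\bar u=-c\nu X^{-2}+u_0+O(X)$, and $K_j[\bar u]$ has a
pole of order at most $n-j$. So $\mathcal MX^e=I(e)X^{e-n}+\cdots$, where
\begin{equation}\label{indicial}
I(e)=(e)_n-\gamma c\nu\,(e)_{n-2}+\cdots,\qquad (e)_j=e(e-1)\cdots(e-j+1).
\end{equation}
Let $E$ be the set of roots of $I$. Since $\mathcal M\bar u_\xi=0$, it contains
$-3$.

\begin{lemma}\label{fuchs}
$E=\{i+n\ell_i:0\le i<n\}$ with integers $\ell_i$ whose sum is zero. Moreover,
$m\nu\ge3$. If $m\nu=3$, then $\min E=-3$ and $u_0=0$.
\end{lemma}

\begin{proof}
For generic $\Lambda_1,\dots,\Lambda_p$, the operator
$\prod_j(\mathcal M-\Lambda_j)$ annihilates $np$ independent Laurent series
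$\psi_k$. Their span contains series of $np$ different orders. Each order is a
root of $I(e)I(e-n)\cdots I(e-np+n)$, which has degree $np$. Since $p$ is
arbitrary, the roots of $I$ are integers that are distinct modulo $n$.

By (\ref{indicial}), the roots have sum $\sum_{i<n}i$, and their squares have
sum $\sum_{i<n}i^2+2nm\nu$. Thus $\sum\ell_i=0$ and
\[
m\nu=\sum_{i=0}^{n-1}\Big[\big(i-\tfrac{n-1}2\big)\ell_i
+\tfrac n2\,\ell_i^2\Big].
\]
Each term is at least $|\ell_i|/2$. The root $-3$ has $\ell_{n-3}=-1$ and
contributes $5/2$. Some $\ell_i$ is positive, and it contributes at least
$i+1/2$. So $m\nu\ge3$. Equality forces $\ell_0=1$, with all remaining
$\ell_i$ zero. Then $\min E=-3$ and $0\notin E$. The coefficient of $X^{-n}$ in
$K[\bar u]=\bar u_\xi$ is $I(0)u_0=0$, so $u_0=0$.
\end{proof}

\subsection{The two profiles}

\begin{proposition}\label{profile}
Either $F=(1+z/\nu)^\nu$ with $\nu=d$, or else $Q=\Omega$ and
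\begin{equation}\label{FKK}
F=\Big(1+\frac z\nu+\frac{z^2}{16\nu^2}\Big)^{\nu},\qquad
\nu=\frac d2,\qquad m\nu=3 .
\end{equation}
\end{proposition}

\begin{proof}
Let $Q\ne\Omega$, so that $s_3\ne0$. By (\ref{logA}), the terms of order
$\eta^3$ in (\ref{shift}) are
\[
-\tfrac23s_3W'-\tfrac43s_1^3\,U'={*U'}+{*\textstyle\int U^2}.
\]
Differentiating gives $U=\alpha U''+\beta U^2$ for some constants $\alpha$ and
$\beta$. Since $U=z+O(z^2)$, we have $\alpha=1$. The equation then has a unique
power series solution of this form, $U=z/(1+\lambda z)^2$ with
$\lambda=\beta/6$. So $F=(1+\lambda z)^{1/\lambda}$, or $F=\e^z$ if
$\lambda=0$. As $F$ is a polynomial of degree $d$, $\lambda=1/d$.

Let $Q=\Omega$, so that $md=6$. By Lemma~\ref{fuchs}, $F$ has either one zero,
or two zeros that both have $m\nu=3$. In the latter case write
$F=(1+\lambda_1z)^\nu(1+\lambda_2z)^\nu$. Then
\[
0=\frac{u_0}{c\nu}=\frac1{12}
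-\frac{\lambda_1\lambda_2}{(\lambda_1-\lambda_2)^2}.
\]
So $16\lambda_1\lambda_2=(\lambda_1+\lambda_2)^2=\nu^{-2}$, which is
(\ref{FKK}).
\end{proof}

\section{Multiple Zeros}\label{sec:mult}

If $\nu>1$, a pole of the solitary wave might split into several poles during a
collision. We show that it does not. The two lemmas below are not needed when
$F$ has simple zeros.

\subsection{The lowest Fuchs index}

We use a completeness theorem for the Bethe ansatz, due to Mukhin, Tarasov, and
Varchenko \cite{MTV}. Let $V$ be a space of polynomials with a basis
$v_1,\dots,v_L$ of degrees $\mu_j+L-j$, where $\mu_1\ge\dots\ge\mu_L\ge0$. Put
$D=\sum\mu_j$, and write the Casorati determinant as
\[
\operatorname{Cas}(k)=\det\big(v_j(k+i-1)\big)_{i,j=1}^L
=\text{const}\prod_{a=1}^D(k-r_a).
\]
The elements of $V$ satisfy a unique equation
\begin{equation}\label{diff}
\sum_{i=0}^L(-1)^iC_i(k)\,v(k+i)=0,\qquad C_0=1,
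\end{equation}
and $C_L(k)=\operatorname{Cas}(k)/\operatorname{Cas}(k+1)$ by Cramer's rule.
Let $\pi_{ab}$ swap the factors $a$ and $b$ of a tensor power of $\C^L$. The
theorem gives a nonzero highest weight vector $\Psi\in(\C^L)^{\otimes D}$ for
$\mathfrak{gl}_L$, of weight $\mu$, such that
\begin{equation}\label{bethe}
\operatorname{tr}_0\Big[\Big(1-\frac{\pi_{0D}}{k+1-r_D}\Big)\cdots
\Big(1-\frac{\pi_{01}}{k+1-r_1}\Big)\Big]\Psi=C_1(k)\,\Psi
\end{equation}
for all $k$. The trace is over an auxiliary factor $\C^L$ with label $0$. (The
variables in \cite{MTV} are $u=-k$ and $b_a=1-r_a$.) We need their result only
for generic $r_a$. Every $V$ is a limit of spaces with the same degrees and
generic $r_a$, and a limit of unit vectors $\Psi$ then gives (\ref{bethe}) for
all $r_a$, in any order.

\begin{lemma}\label{lowest}
At each zero of $F$, $\min E=-3$.
\end{lemma}

\begin{proof}
For (\ref{FKK}) this is part of Lemma~\ref{fuchs}. So let $F=(1+y)^d$ with
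$y=z/d$. Let $L$ be the order of the pole of $\chi$ at $y=-1$, for generic $k$.
Then $L\geq1$ and
\[
\chi=(1+y)^{-L}\sum_{i=0}^LC_i(k)y^i,\qquad C_0=1,\quad C_L=A,\quad
C_1=L+d\,(f_{11}-1).
\]
It suffices to prove $L=1$, for then every $\psi_k$ has order at least $-3$.

We first pass from $\chi$ to a space of polynomials, as in Wilson's
bispectral construction \cite{wilson}. Here $y=-\e^X$. Take any linear
combination of the Laurent series $\e^{kX}\chi$. Its order is at least $-L$.
Its second derivative is annihilated by a product of operators
$\mathcal M-\Lambda$, so its order is $0$, $1$, or of the form $2+e+nj$ with
$e\in E$ and $j\ge0$. Since $\sum\ell_i=0$, for large $p$ at most $np+2$ of the
$np+2+L$ integers in $[-L,np+2)$ can occur.

Hence there are $L$ independent linear forms $\varphi$, each in finitely many
Taylor coefficients, that vanish on all the series
\[
(1+y)^L\e^{kX}\chi=\sum_i(-1)^iC_i(k)\,\e^{(k+i)X}.
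\]
The polynomials $v(k)=\varphi(\e^{kX})$ span an $L$-dimensional space $V$ of
solutions of (\ref{diff}). From $C_L=A_Q$ and $Q(-k)=Q(k+1)$ we get
\[
\operatorname{Cas}(k)=\text{const}\cdot k^2(k-1)^2Q(k).
\]
Number the roots so that $r_1=r_2=0$. By (\ref{strip}), all other roots have
$\re r_a>0$.

By (\ref{refl}), $f_{11}/A$ tends to $f_{d-1,1}(1)/F_{d-1}=1/d$ as $k\to-1$.
So $C_1/C_L\to1$. Divide (\ref{bethe}) by $C_L=\prod_a(k-r_a)/(k+1-r_a)$ and
let $k\to-1$. The $a$th factor becomes $(r_a+\pi_{0a})/(r_a+1)$, which is
$\pi_{0a}$ for $a=1,2$. Taking the trace gives
\[
\frac{r_D+\pi_{1D}}{r_D+1}\cdots\frac{r_3+\pi_{13}}{r_3+1}\;\pi_{12}\Psi=\Psi .
\]
For $a\ge3$ the $a$th factor is a normal operator with eigenvalues $1$ and
$(r_a-1)/(r_a+1)$, and the latter has modulus less than one. So it strictly
shortens every vector that is not fixed by $\pi_{1a}$. Thus $\pi_{12}\Psi$ is
fixed by $\pi_{13},\dots,\pi_{1D}$ and equals $\Psi$. Hence $\Psi$ is a
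symmetric tensor, and $\mu=(D,0,\dots,0)$.

If $L\ge2$, then $V$ contains the constants, so $\sum(-1)^iC_i=0$. This
contradicts the definition of $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{power}
If the scheme terminates for some $N\geq2$, then $f$ is the $\nu$th power of a
polynomial, with $\nu$ as in Proposition~\ref{profile}.
\end{lemma}

\begin{proof}
Fix generic wave numbers with $k_1=1$. For $i\ge2$ write
$z_i=\e^{k_i\xi}\zeta_i$, where $\zeta_i$ depends only on $t$. Near a zero of
$F$, the Weierstrass preparation theorem writes $f$ as a unit times
\[
Y^\nu+g_2Y^{\nu-2}+\dots+g_\nu,\qquad Y=X-X_0 ,
\]
where $X_0$ and the $g_j$ are power series in $\zeta$ that vanish at $0$. Then
\[
u=-c\nu Y^{-2}+(\text{regular in }Y)
+c\,\partial_Y^2\ln\big(1+g_2Y^{-2}+\dots+g_\nu Y^{-\nu}\big).
\]
Suppose some $g_j\ne0$, and let $\zeta^{\mathbf b}$ be a monomial of least
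degree that occurs in the $g_j$. Its coefficient in the last term has a pole of
some order $p\ge4$. In the coefficient of $\zeta^{\mathbf b}$ in (\ref{pde}),
this produces a nonzero multiple of $I(-p)Y^{-p-n}$. All other terms have poles
of order at most $\max(n+2,\,p+n-1)$. So $-p\in E$, contrary to
Lemma~\ref{lowest}.

Thus all $g_j$ vanish. By (\ref{box}) this accounts for all $d$ roots of $f$ as
a polynomial in $z_1$, and each has multiplicity $\nu$. So every irreducible
factor of $f$ that involves $z_1$ occurs to the power $\nu$. The same holds for
each $z_i$, which proves the lemma.
\end{proof}

Replacing $f$ by $f^{1/\nu}$ and $c$ by $\nu c$, and rescaling the $z_i$, we
may assume $\nu=1$. If $d=1$, then $f=f_Q$ and $m=q+4$. This is case (a).

If $d=2$, then $m=3$, and $3\nmid n$ because $\Omega$ divides $R$. All
coefficients of $f$ except $f_{11}$ lie on the sides of the square and agree
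with (\ref{fKK}). We have $f_{11}=\beta(k)/((1+k)^2(1+k+k^2))$ with a
polynomial $\beta$, which is even by (\ref{refl}). The values
$f_{11}(0)=f_{11}(\infty)=1$ and $f_{11}(1)=2F_2=\frac18$ give
$\beta=1-\frac12k^2+k^4$. This is case (b). The last statement of the theorem
follows from (\ref{box}) and Lemma~\ref{power}. \qed

\section{Equations with Two but not Three Solitons}\label{sec:two}

\subsection{Proof of Theorem~\ref{converse}}

\textbf{Case (b).} The KK hierarchy has a flow of type (\ref{pde}) in every odd
order $n\ge5$ with $3\nmid n$ \cite{SW}. Commuting flows have the same
two-soliton series. Indeed, let $u$ be the series of one flow, and let $K^*$ be
the other, of order $n^*$. Then $K^*[u]-\sum k_i^{n^*}z_i\,\partial u/\partial z_i$
solves the linearization of the first flow and has no terms of degree less than
two. It vanishes because $\Gamma_{\ba}\ne0$. So (\ref{fKK}) solves every KK flow.

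\medskip\noindent
\textbf{Case (a).} Let $f=f_Q$ and $w=\ln f$. Let $\mathcal R$ be the algebra
of polynomials in $w_{xx},w_{xxx},\dots$ with coefficients independent of
$\bk$. We will show that $w_{xt}\in\mathcal R$.

Put $\kappa_\pm=(k_1\pm k_2)/2$, $e_1=\kappa_+^2+\kappa_-^2$,
$e_2=\kappa_+^2\kappa_-^2$, and
\begin{gather*}
(p_0,p_1,p_2,p_3)=(1,\,z_1,\,z_2,\,A_Qz_1z_2)/f,\\
(\lambda_0,\lambda_1,\lambda_2,\lambda_3)=(-\kappa_+,\kappa_-,-\kappa_-,\kappa_+),
\qquad M_j=\textstyle\sum_ip_i\lambda_i^j .
\end{gather*}
Since $\sum p_i\e^{s\lambda_i}=\e^{-s\kappa_+}f(x+s)/f(x)$, the $M_j$ are the
moments that belong to the cumulants $M_1=w_x-\kappa_+,\ w_{xx},\ w_{xxx},\dots$.
So $M_j\in\mathcal R[M_1]$, and the central moments lie in $\mathcal R$.
Consequently
\[
\langle G\rangle=\sum_{a,b,j}p_ap_bp_j\,G(\lambda_a,\lambda_b,\lambda_j)
\in\mathcal R
\]
for every translation invariant polynomial $G$ in three variables. Likewise
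$B=D_x^{n+1}(f\cdot f)/(2f^2)$ lies in $\mathcal R$, with linear part
$w_{(n+1)x}$. Here $D_x$ is Hirota's operator.

Write $Q_\pm=k_1^qQ(\pm k_2/k_1)$, and similarly $R_\pm$ and $\Omega_\pm$. By
(\ref{fQ}),
\[
Y:=k_1^2k_2^2(k_1-k_2)^2Q_+\,p_1p_2=k_1^2k_2^2(k_1+k_2)^2Q_-\,p_0p_3 .
\]
Only the products $p_0p_3$ and $p_1p_2$ survive in
$(D_xD_t+D_x^{n+1})(f\cdot f)/(2f^2)$. This gives
\begin{equation}\label{wxt}
w_{xt}+B=Y\Theta,\qquad
\Theta=\frac{n}{k_1k_2}\Big(\frac{R_-}{Q_-}-\frac{R_+}{Q_+}\Big).
\end{equation}
The polynomial $\Theta$ is symmetric and even in $k_1$ and $k_2$, so it lies in
$\C[e_1,e_2]$. It remains to show that $Y\,\C[e_1,e_2]\subset\mathcal R$.

Since $Y$ is a constant times $z_1z_2/f^2$, we have $Y_x=-2M_1Y$, and so
\[
(YM_1^j)_x=-2YM_1^{j+1}+jYM_1^{j-1}w_{xx}.
\]
By induction on $j$, for every $\theta\in\C[e_1,e_2]$,
\begin{equation}\label{ideal}
Y\theta\in\mathcal R\quad\text{implies}\quad
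Y\theta\,\mathcal R[M_1]\subset\mathcal R .
\end{equation}

For three variables let $\Delta$ be the product of their differences, and let
$\hat\Omega$ be half the sum of the squares of these differences. Replace
$\Omega$ by $\hat\Omega$ and $k^2(1-k)^2$ by $\Delta^2$ in the factors of $Q$,
and call the result $\hat Q$. A triple of distinct $\lambda_i$ that contains
$\lambda_1$ and $\lambda_2$ has differences $k_1,k_2,k_1-k_2$, up to sign. The
other two triples have differences $k_1,k_2,k_1+k_2$. Since
$\Omega_\pm=3e_1-2\kappa_\pm^2$, we obtain
\begin{equation}\label{tri}
\tfrac16\langle\Delta^2\hat Q\,\hat\Omega^j\rangle
=Y\big[\Omega_+^j(p_0+p_3)+\Omega_-^j(p_1+p_2)\big]
=Y\sum_ip_i\,(3e_1-2\lambda_i^2)^j .
\end{equation}
The right side is $3^jYe_1^j$ plus multiples of $Ye_1^sM_{2j-2s}$ with $s<j$.
By induction and (\ref{ideal}), $Ye_1^j\in\mathcal R$ for all $j\ge0$. Finally,
$e_2=e_1M_2-M_4$, so (\ref{ideal}) gives $Ye_1^je_2^s\in\mathcal R$.

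Thus $Y\Theta$ equals a differential polynomial $\tilde B$, which by scaling
can be taken of weight $n+1$. It has no linear term, because $Y$ vanishes at
$z_2=0$. So $u=w_{xx}$ solves $u_t+(B-\tilde B)_x=0$, an equation of type
(\ref{pde}). Rescaling $u$ gives any $\gamma\neq0$. \qed

\subsection{An equation of eleventh order}

For $n=11$ we have $R=\Omega S_1$ with $\tau_1=1$. The choice
\[
Q=S_1=1-3k+7k^2-9k^3+7k^4-3k^5+k^6
\]
is the first one missing from \cite{INP}. Here $\Theta=22$, and (\ref{wxt})
and (\ref{tri}) give
\begin{equation}\label{eleven}
3f\,(D_xD_t+D_x^{12})(f\cdot f)
=22\,\Delta^2(\hat\Omega^3+\Delta^2)(f\cdot f\cdot f).
\end{equation}
On the right, the three variables of $\Delta$ and $\hat\Omega$ are the
$x$-derivatives of the three factors, as for the trilinear operators of
\cite{GRH}. With $u=(\ln f)_{xx}$, (\ref{eleven}) yields an equation of type
(\ref{pde}) with $\gamma=110$ and the two-soliton solution $f_Q$.

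As a check, take $n=5$ and $Q=1$. The same construction gives
$3f(D_xD_t+D_x^6)(f\cdot f)=10\,\Delta^2(f\cdot f\cdot f)$. When expanded, this
is the cubic form of the Lax equation in \cite{HG}.

\subsection{Three solitons}

The next argument uses the fusion of two resonant solitons, which is familiar
for bilinear equations \cite{HI,shi}.

\begin{corollary}
If the scheme terminates for $N=3$, then the two-soliton solution is that of
the KdV, SK, or KK hierarchy. All other families in Theorem~\ref{converse},
including (\ref{eleven}), have two but not three solitons.
\end{corollary}

\begin{proof}
Suppose case (a) holds with $Q\ne1$. We may take $f$ of degree one in each
$z_i$. Put $A_{ij}=A_Q(k_i/k_j)$. The coefficient of $z_3$ is a solution, so by
(U) the coefficient of $z_1z_2z_3$ is $A_{12}A_{13}A_{23}$.

Choose $k_1=\eta$, $k_2=r\eta$, $k_3=1$, where $Q(r)=0$. Then $A_{12}=0$, and
the Newton polytope has the face
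\[
z_1\big(1+z_2/z_1+A_{13}z_3+A_{23}z_3\,z_2/z_1\big).
\]
This is a two-soliton solution with wave numbers $(r-1)\eta$ and $1$. Hence
$A_Q((r-1)\eta)=A_Q(r\eta)/A_Q(\eta)$. By (\ref{logA}), the terms in $\eta^3$
give $s_3\,r(1-r)=0$. So $s_3=0$ and $Q=\Omega$.
\end{proof}

\section{Application to Equations of Low Order}\label{sec:low}

\begin{corollary}
Up to a scaling of $u$, exactly ten equations (\ref{pde}) with $n\le9$ have a
two-soliton solution. They are listed in Table~\ref{tab}.
\end{corollary}

\begin{table}[ht]
\centering
\begin{tabular}{clcl}
\hline
$n$ & $f$ & $\gamma c$ & Equation\\ \hline
$3,5,7,9$ & $f_1$ & $12,20,28,36$ & KdV hierarchy (Lax for $n=5$)\\
$5,7$ & $f_\Omega$ & $30,42$ & SK hierarchy\\
$5,7$ & $f_{\rm KK}$ & $15,21$ & KK hierarchy\\
$7,9$ & $f_R$ & $56,90$ & $(D_xD_t+D_x^{n+1})(f\cdot f)=0$\\ \hline
\end{tabular}
\caption{All equations of order at most nine with two solitons.}\label{tab}
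\end{table}

\begin{proof}
The table contains every solution allowed by Theorem~\ref{main}. Suppose two
different equations share one of them. The difference of their right-hand sides
vanishes on that solution. Let its part of lowest degree in $u$ have degree
$j\ge2$. The symbol of this part is a nonzero symmetric polynomial in $j$
variables, of odd degree $n+2-2j$. The coefficients of $z_1^az_2^{j-a}$ show
that it vanishes whenever the variables take at most two values.

This is impossible for $j=2$. For $j=3$ the symbol is divisible by $\Delta^2$,
which needs $n\ge10$. For $j\ge4$ it has degree one or three. In terms of the
power sums $\sigma_i$ it is a multiple of $\sigma_1$, or a combination of
$\sigma_1^3$, $\sigma_1\sigma_2$, and $\sigma_3$. Setting one, two, or three
variables equal to $1$ and the others to $0$ shows that it is zero.
\end{proof}

\section{A Stopping Rule for Symbolic Software}\label{sec:soft}

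By the proof of Proposition~\ref{phase}, the polynomial $Q$ can be read from
(\ref{f11}) before the scheme is run. Together with Theorem~\ref{main} and
(\ref{box}), this gives the following test.

\begin{corollary}
For $N\ge2$, these steps decide whether (\ref{pde}) has an $N$-soliton solution
of the form (\ref{tf}), for any constant and any degree of $f$.
\begin{itemize}
\item[(i)] If $n$ is even or $\gamma=0$, there is none.
\item[(ii)] Otherwise compute $q=n-3-\deg\gcd\big(R(k),\hat K(-k)\big)$.
\item[(iii)] If $q=2$, take $c=3n/\gamma$ and $d=2$. If not, take
$c=n(q+4)/\gamma$ and $d=1$.
\item[(iv)] The solution exists if and only if $1+f^{(1)}+\dots+f^{(dN)}$
solves $H(f)=0$. In that case $f^{(dN)}\ne0$.
\end{itemize}
\end{corollary}

For solitons of SK type, step (iii) produces the square of the usual $f$. For
the KK equation the rule gives $c=15/\gamma$ and last terms $f^{(4)}$ and
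$f^{(6)}$ for two and three solitons, as found in \cite{HG}.

\section{Conclusions and Future Work}\label{sec:concl}

For equations with the KdV scaling, a two-soliton solution forces the solitary
wave to be either the $\operatorname{sech}^2$ pulse or the KK pulse. The phase
factor is a product over the resonances of the dispersion law, and each orbit
of resonances can be included or left out. The KK solitons are the only ones
that need an $f$ of degree higher than one in each exponential. The simplified
Hirota method thus needs neither a trial constant nor a preset cutoff for these
equations.

The results concern the transformation (\ref{tf}) and solutions with arbitrary
wave numbers. They give no degree bound for an equation that has only a
solitary wave. It would be useful to extend them to equations with terms of
lower weight, and to the scaling of the modified KdV equation, where two
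functions replace $f$. The stopping rule has not yet been implemented.

\section*{Appendix}

\textbf{Factorization of $R$.} The polynomial $R$ is monic of degree $n-3$,
and its roots are permuted by $k\mapsto1/k$ and $k\mapsto1-k$. Substituting
$k=\e^{i\pi/3}$ in $1-k^n-(1-k)^n$ and its derivative shows that $\Omega^h$
divides $R$.

A point $r=\e^{i\theta}/(2\cos\theta)$ of the line $\re r=\frac12$ is a root
when $2\cos n\theta=(2\cos\theta)^n$. At $\theta=j\pi/n$, with
$\lceil n/3\rceil\le j\le(n-1)/2$, the left side is $2(-1)^j$ and the right
side lies in $(0,1]$. This gives $(n-1)/2-\lceil n/3\rceil=l$ roots with
distinct values of $|r|>1$. Since $r(1-r)=|r|^2$, such a root is a zero of
$\Omega^3+\tau k^2(1-k)^2$ with $\tau=(|r|^2-1)^3/|r|^4$. These values of
$\tau$ are positive and distinct. The six points of the orbit of $r$ are the
zeros of this sextic. Comparing degrees proves (\ref{CM}).

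\medskip\noindent
\textbf{Proof of Lemma~\ref{wide}.} On functions of $z=z_1$, the derivatives
$\partial_x$ and $\partial_t$ are $\eta$ and $-\eta^n$ times $z\,d/dz$. Let
$\mathcal A$ be the set of formal series $\sum_j\eta^ja_j(z)$ with
\[
a_0\in\C,\quad a_1=0,\quad a_2\in\C U,\quad a_3\in\C U',\quad
a_4\in\C U''+\C U^2,
\]
and $a_j\in z\C[[z]]$ for $j\ge5$. It is a ring, closed under $\partial_x$ and
$\partial_t$, and both derivatives raise the order in $\eta$. It contains the
wide soliton $\bar u=c\eta^2U$ and all $K_j[\bar u]$. We have $K_n=1$,
$K_{n-1}=0$, $K_{n-2}=\gamma u$, and $K_j[\bar u]=O(\eta^{n-j})$.

We look for the two-soliton series in the form
\[
u=\bar u+\sum_{b\ge1}u_bZ^b,\qquad Z=z_2\e^\phi,\qquad
\phi=\eta^{-1}\textstyle\int\sigma,
\]
with $u_1=c$, $u_b\in\mathcal A$, and $\sigma\in\mathcal A$ of order $\eta^2$.
Then $Z_x=(1+\sigma)Z$ and $Z_t=-(1+\eta^{n-1}\sigma)Z$, and
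$\eta^{n-1}\sigma\in\mathcal A$ because $n\ge5$. The coefficient of $Z$ in
(\ref{pde}) is
\[
\sum_jK_j[\bar u]\,(\partial_x+1+\sigma)^j\,1=1+\eta^{n-1}\sigma .
\]
This reads $n\sigma=-\gamma\bar u+\cdots$, where the omitted terms are
$O(\eta^3)$ and at each order in $\eta$ involve only earlier coefficients of
$\sigma$. Iteration gives a solution $\sigma=-m\eta^2U+\cdots$ in $\mathcal A$.
So $\phi$ has the stated form.

For $b\ge2$, the coefficient of $Z^b$ has the form
$(b^n-b+\mathcal N)u_b=g_b$. Here $g_b\in\mathcal A$ is determined by
$u_1,\dots,u_{b-1}$, and $\mathcal N$ maps $\mathcal A$ to itself and raises
the order in $\eta$. So $u_b\in\mathcal A$ exists. The resulting series has
the linear terms $c(\eta^2z_1+z_2)$, so it is the expansion in $\eta$ of the
unique two-soliton series.

In the same way, $c\,(\partial_x+b+b\sigma)^2w_b=u_b$ has a solution
$w_b\in\mathcal A$. Then $\ln f=W+\sum w_bZ^b$, and hence
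$f=F(z_1)\sum T_bZ^b$ with $T_b\in\mathcal A$. Setting $z_1=0$ shows that the
constant term of $T_b$ is $F_b$. \qed

\end{document}
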